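# The exact critical time for the observability of Kolmogorov-type equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dardé and Royer proved that the critical time for boundary observability of $\partial_tu+q(y)^2\partial_xu-\partial_y^2u=0$ lies in an explicit interval $[T_{\min},T_{\max}]$. We prove that observability holds if and only if $T\ge T_{\min}$. We also find all observability times for one boundary component and for horizontal strips. At the critical time, boundary observability holds and interior observability fails. We then compute the critical time when $q^2$ is replaced by any $C^2$ function whose critical points are interior and nondegenerate. Finally, we show that a lower bound of Koenig is optimal for strips and curved bands.

## 1. Introduction

Let $I=(-\ell_-,\ell_+)$ with $\ell_\pm>0$, let $\mathbb T=\mathbb R/2\pi\mathbb Z$, and let $b\in C^2(\bar I;\mathbb R)$. Consider

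$$\partial_tu+b(y)\partial_xu-\partial_y^2u=0\ \text{ on }\mathbb T\times I,\qquad u|_{\mathbb T\times\partial I}=0,\qquad u(0)\in L^2(\mathbb T\times I).\tag{1}$$

Its solutions are $u(t)=\sum_n e^{inx}e^{-tK_n}f_n$, where $K_n=-\partial_y^2+inb$ has domain $H^2(I)\cap H_0^1(I)$.

An *observation set* $O$ is either

- a nonempty subset of $\partial I$, with $\mathcal Bv=(v'(s))_{s\in O}\in Y=\mathbb C^O$; or
- a nonempty open subset of $I$, with $\mathcal Bv=v|_O\in Y=L^2(O)$.

Equation (1) is *observable through $O$ in time $T>0$* if there is a constant $C$ such that all solutions satisfy

$$\|u(T)\|_{L^2(\mathbb T\times I)}^2\le C\int_0^T\!\!\int_{\mathbb T}\|\mathcal Bu(t,x,\cdot)\|_Y^2\,dx\,dt.$$

The right side is defined by Parseval's identity and may be infinite.

Write $\|\cdot\|$ for the norm of $L^2(I)$, and let $C_n(T)$ be the best constant in

$$\|e^{-TK_n}f\|\le C_n(T)\,\|\mathcal Be^{-tK_n}f\|_{L^2(0,T;Y)}.\tag{2}$$

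Complex conjugation gives $C_{-n}=C_n$. Each $C_n(T)$ is finite, because the heat equation on an interval with a bounded complex potential is observable in any time from any open subset or endpoint. This follows from the Carleman estimates of [FI]; see also [DR, §4.2]. Hence (1) is observable if and only if $C_n(T)$ is bounded as $n\to+\infty$.

### Previous results

Dardé and Royer [DR] assume

$$b=q^2,\qquad q\in C^3(\bar I;\mathbb R),\qquad q(0)=0,\qquad \min_{\bar I}q'>0.\tag{H}$$

Put

$$T_+=\frac1{q'(0)}\int_0^{\ell_+}q,\qquad T_-=\frac1{q'(0)}\int_{-\ell_-}^0|q|.$$

They prove that the critical time for $O=\partial I$ lies between $T_{\min}=\min(T_-,T_+)$ and $T_{\max}=\max(T_-,T_+)$. This determines it only when $T_-=T_+$, and it does not say what happens at the critical time.

For $b=y^2$ and $O=(y_1,y_2)$ with $y_1>0$, Beauchard [B] proved that the critical time is finite and at least $y_1^2/2$; see also [BHHR]. Koenig [K] extended the lower bound as follows. Let $b=y^2$ and $I=(-1,1)$. If the closure of an open set $\omega\subset\mathbb T\times I$ misses a segment $\{x_0\}\times(-\rho,\rho)$, then (1) is not null controllable from $\omega$ for $T<\rho^2/2$. He conjectured that this bound is optimal, at least for some geometries.

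To my knowledge these are the best results on the critical time of (1). Exact times are known for the self-adjoint Grushin equation and its generalizations [BDE, DK, BHT]. The recent observability theorem of [YGZS] concerns a linear drift with a diffusion that degenerates at the boundary.

### New results

**Theorem 1.** *Assume (H), and put*
$$T_O=\frac1{q'(0)}\inf_{y\in O}\int_0^yq(s)\,ds.$$

*(a) If $O\subset\partial I$, then (1) is observable through $O$ in time $T$ if and only if $T\ge T_O$. For each $T>0$ there is $C$ such that*
$$C_n(T)\le Cn^{-1/8}\exp\big(q'(0)(T_O-T)\sqrt{n/2}\big),\qquad n\ge1.\tag{3}$$

*(b) If $O\subset I$ is open, then (1) is observable through $O$ in time $T>0$ if and only if $T>T_O$.*

Thus the critical time of [DR] always equals $T_{\min}$. Observability holds at that time, and one suitably chosen boundary component is enough. Beauchard's critical time equals $y_1^2/2$.

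For the general result, assume that $Z=\{y\in\bar I:b'(y)=0\}$ is nonempty, that $Z\subset I$, and that $b''\ne0$ on $Z$. Then $Z$ is finite. For $E\in\mathbb R$ and $c\in Z$ define

$$\operatorname{dist}_E(y,s)=\Big|\int_s^y\sqrt{|b-E|}\Big|,\qquad d_c=\inf_{y\in O}\operatorname{dist}_{b(c)}(y,c),\qquad a_c=\sqrt{|b''(c)|/2}.$$

**Theorem 2.** *For every such $b$, every observation set $O$ and every $T>0$,*
$$\lim_{n\to\infty}\frac{\log C_n(T)}{\sqrt{n/2}}=\max_{c\in Z}\,(d_c-Ta_c).$$
*Hence (1) is observable for $T>\max_c d_c/a_c$ and is not observable for $T<\max_cd_c/a_c$.*

Different critical points may have the same critical value and the same second derivative.

**Corollary 3.** *Let $b=y^2$, $I=(-1,1)$ and $\omega=\{(x,y):h_1(x)<y<h_2(x)\}$, where $h_1<h_2$ are continuous functions from $\mathbb T$ to $[-1,1]$. Put $\rho=\max_x\operatorname{dist}(0,[h_1(x),h_2(x)])$. Then (1) is null controllable by sources in $L^2((0,T)\times\omega)$ if $T>\rho^2/2$, and is not if $T<\rho^2/2$.*

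This proves Koenig's conjecture for all such bands.

### Method

We do not use Carleman estimates at high frequency. The Laplace transform of the observation is meromorphic, with the characteristic determinant of $K_n$ as its denominator. Reflecting the denominator across the imaginary axis produces a Hardy function. This bounds the Laplace transform near the eigenvalues. We then recover the solution near each critical point by solving an ODE from the observation set.

The Hardy space step is related to Bernstein inequalities in model spaces [Dy]. Koike and Laheurte [KL] also use model spaces to reduce to infinite-time observation, for a transport–diffusion equation. The multiplier in Lemma 4 is of the kind used for shear flows in [CG]. Lemma 6 is the classical Liouville–Green estimate [O].

## 2. Location of the spectrum

Write $n=2\mu^2$, $K=-\partial_y^2+2i\mu^2b$ and $R(\lambda)=(K-\lambda)^{-1}$. Estimates are asserted for large $\mu$. Constants do not depend on $\mu$ unless written $C_\mu$.

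It suffices to prove (2) for $f\in\operatorname{Dom}K^2$: apply it to $e^{-\tau K}f$ and let $\tau\downarrow0$. We often use

$$\|v\|_\infty^2\le\|v\|\,\|v'\|,\qquad v\in H_0^1(I).\tag{4}$$

The operator $K$ has compact resolvent. Its numerical range lies in the half-strip

$$\operatorname{Re}\lambda\ge\pi^2/|I|^2,\qquad|\operatorname{Im}\lambda|\le2\mu^2\|b\|_\infty.\tag{5}$$

Outside this half-strip, $\|R(\lambda)\|$ is at most the reciprocal of the distance to it.

For $c\in Z$ put

$$\zeta_c=(1+i\operatorname{sgn}b''(c))\,a_c,\qquad H_c=-\partial_X^2+\zeta_c^2X^2,\qquad\Sigma_c=\{(2k+1)\zeta_c:k=0,1,\dots\}.$$

Note that $\zeta_c^2=ib''(c)$. We use the classical spectrum of the complex harmonic oscillator [Da]: the equation $H_cV=zV$ has a nonzero solution in $L^2(\mathbb R)$ exactly when $z\in\Sigma_c$. For $z=\zeta_c$, these solutions are the multiples of $e^{-\zeta_cX^2/2}$.

For $Z'\subset Z$ set
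$$\Lambda(Z')=\bigcup_{c\in Z'}\big(2i\mu^2b(c)+\mu\Sigma_c\big).$$

**Lemma 4.** *Along a sequence $\mu\to\infty$, let $v\in\operatorname{Dom}K$ and $\lambda\in\mathbb C$ satisfy*
$$\|v\|=1,\qquad\operatorname{Re}\lambda\le C\mu,\qquad\|(K-\lambda)v\|\le C\mu.$$
*Then $\|v\|_\infty\lesssim\mu^{1/4}$. Extend $v$ by zero. There are a subsequence and a point $c\in Z$ such that*

- *$(\lambda-2i\mu^2b(c))/\mu$ converges to some $z\in\mathbb C$;*
- *$V_\mu(X)=\mu^{-1/4}v(c+\mu^{-1/2}X)$ converges locally uniformly to a nonzero $V\in L^2(\mathbb R)$.*

*If $Z=\{c\}$, then $V_\mu\to V$ in $L^2(\mathbb R)$.*

*Proof.* The real part of $\langle(K-\lambda)v,v\rangle$ gives $\|v'\|^2\lesssim\mu$ and $|\operatorname{Re}\lambda|\lesssim\mu$. By (4), $\|v\|_\infty^2\lesssim\mu^{1/2}$.

Let $\kappa=\operatorname{Im}\lambda/(2\mu^2)$. The set $\{b=\kappa\}$ has at most $|Z|+1$ points. Define
$$\theta=\operatorname{sgn}(b-\kappa)\min\big(1,\ \mu^{1/2}\operatorname{dist}(y,\{b=\kappa\})\big),$$
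where the distance to the empty set is infinite. This function is $\mu^{1/2}$-Lipschitz. The imaginary part of $\langle(K-\lambda)v,\theta v\rangle$ therefore gives

$$\int_I\mu|b-\kappa|\,|\theta|\,|v|^2\le C.\tag{6}$$

For $\rho\ge1$ let
$$J_\rho=\{y:\operatorname{dist}(y,Z)<\rho^3\mu^{-1/2},\ \ \mu|b-\kappa|<\rho^2\}.$$
Its complement is covered by the three sets
$$\{|\theta|<1/\rho\},\qquad\{|\theta|\ge1/\rho,\ \mu|b-\kappa|\ge\rho^2\},\qquad\{\operatorname{dist}(y,Z)\ge\rho^3\mu^{-1/2},\ \mu|b-\kappa|<\rho^2\}.$$
The first has measure at most $C\rho^{-1}\mu^{-1/2}$. So does the third, because $b$ has $|Z|+1$ intervals of monotonicity and $|b'|\gtrsim\operatorname{dist}(y,Z)$. Use the bound on $\|v\|_\infty$ on these two sets and (6) on the second. This gives

$$\int_{I\setminus J_\rho}|v|^2\le C/\rho.\tag{7}$$

Fix $\rho$ large. Along a subsequence, there is $c\in Z$ such that $J_\rho\cap\{|y-c|<\rho^3\mu^{-1/2}\}$ carries at least $1/(2|Z|)$ of the mass of $|v|^2$. This set is nonempty, so $\mu|b(c)-\kappa|\le C$. Hence $(\lambda-2i\mu^2b(c))/\mu$ is bounded.

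The functions $V_\mu$ are bounded in $H^1(\mathbb R)$, and their mass on $[-\rho^3,\rho^3]$ is bounded below. The convergence statements follow by compactness. If $Z=\{c\}$, then (7) controls the tails uniformly and gives convergence in $L^2(\mathbb R)$. ∎

**Lemma 5.** *Fix $A,r>0$ and $Z'\subset Z$. Let $U=\bigcup_{c\in Z'}(c-\eta,c+\eta)$, with $\eta$ so small that $\bar U\subset I$ and $\bar U\cap Z=Z'$. Then*
$$\|(K+A\mu\mathbf 1_U-\lambda)^{-1}\|\le C/\mu$$
*whenever $\operatorname{Re}\lambda\le A\mu$ and $\operatorname{dist}(\lambda,\Lambda(Z\setminus Z'))\ge r\mu$.*

*Proof.* The operator has compact resolvent. If the claim fails, there are therefore a sequence $\mu\to\infty$, admissible points $\lambda$ and unit vectors $v$ with $\|(K+A\mu\mathbf 1_U-\lambda)v\|=o(\mu)$. Apply Lemma 4 and pass to the limit in the rescaled equation.

If $c\notin Z'$, we obtain $H_cV=zV$ with $\operatorname{dist}(z,\Sigma_c)\ge r$. If $c\in Z'$, we obtain $H_cV=(z-A)V$ with $\operatorname{Re}(z-A)\le0$. Both are impossible. ∎

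### Contours

Fix $A>\max_ca_c$ which is not the real part of a point of $\bigcup_c\Sigma_c$. Call
$$\lambda_0=2i\mu^2E+\mu z_0$$
a *centre* if $E=b(c)$ and $z_0\in\Sigma_c$ for some $c\in Z$, and $\operatorname{Re}z_0<A$. There are finitely many such pairs $(E,z_0)$.

For every sufficiently small $r>0$ and all large $\mu$, the discs of radius $3r\mu$ about the centres, one for each pair $(E,z_0)$, are disjoint and lie in $0<\operatorname{Re}\lambda<A\mu$. All other points of $\Lambda(Z)$ have real part at least $(A+r)\mu$. Fix such an $r$.

Let $\mathcal W$ be the half-plane $\operatorname{Re}\lambda\le A\mu$ with the open discs of radius $r\mu$ about the centres removed. The letter $\gamma$ denotes the boundary of one of these discs, oriented clockwise. Lemma 5 with $Z'=\emptyset$ gives

$$\|R(\lambda)\|\le C/\mu,\qquad\lambda\in\mathcal W.\tag{8}$$

Put $M=2\|b\|_\infty+1$. Let $\Gamma$, oriented upwards, consist of the segment $\{\operatorname{Re}\lambda=A\mu,\ |\operatorname{Im}\lambda|\le M\mu^2\}$ and the two rays
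$$\lambda=A\mu+p\pm i(M\mu^2+p),\qquad p\ge0.$$
Deforming the usual contour for an analytic semigroup gives

$$e^{-TK}=\Pi_\Gamma(T)+\sum_\gamma\Pi_\gamma(T),\qquad\Pi_{\mathcal C}(t)=\frac1{2\pi i}\int_{\mathcal C}e^{-t\lambda}R(\lambda)\,d\lambda.\tag{9}$$

By (8), the Riesz projections $\Pi_\gamma(0)$ are uniformly bounded. If $\gamma$ has centre $\lambda_0$, then

$$\|f\|=1,\quad\|(K-\lambda_0)f\|=o(\mu)\quad\Longrightarrow\quad\|\Pi_\gamma(0)f-f\|\to0.\tag{10}$$

To see this, integrate $R(\lambda)f=(\lambda_0-\lambda)^{-1}\big(f-R(\lambda)(K-\lambda_0)f\big)$ over $\gamma$.

## 3. ODE estimates and the determinant

Put $Q=2i\mu^2b-\lambda$. Let $S(y,s)=S_\lambda(y,s)$ solve
$$\partial_y^2S=QS,\qquad S(s,s)=0,\qquad\partial_yS(s,s)=1.$$
It is entire in $\lambda$, and $S(y,s)=-S(s,y)$. Gronwall's inequality gives

$$|S|+|\partial_yS|+|\partial_sS|\le C\exp\big(C(\mu+|\lambda|^{1/2})\big),\tag{11}$$

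where $C$ depends only on $b$ and $I$.

The entire function $D(\lambda)=S_\lambda(\ell_+,-\ell_-)$ vanishes exactly at the eigenvalues of $K$. The kernel of $R(\lambda)$ is

$$G_\lambda(y,s)=\frac{S(\min(y,s),-\ell_-)\,S(\ell_+,\max(y,s))}{D(\lambda)}.\tag{12}$$

If $S_0$ is defined like $S$ for another continuous coefficient $Q_0$, variation of constants gives

$$S(y,s)=S_0(y,s)+\int_s^yS_0(y,\sigma)\,(Q-Q_0)(\sigma)\,S(\sigma,s)\,d\sigma.\tag{13}$$

Taking $Q-Q_0$ to be a constant tending to zero, we obtain $D'/D=-\int_IG_\lambda(y,y)\,dy$.

**Lemma 6.** *Let $P\in C^2(\bar I)$ satisfy $\operatorname{Re}P>0$. Put*
$$Q_0=P^2+P^{1/2}(P^{-1/2})'',\qquad\mathcal E=\int_I\frac{|Q-Q_0|}{|P|},\qquad m(y,s)=\frac{\exp|\int_s^y\operatorname{Re}P|}{|P(y)P(s)|^{1/2}}.$$
*Then $S_0(y,s)=P(y)^{-1/2}P(s)^{-1/2}\sinh\int_s^yP$, and*
$$|S|\le e^{\mathcal E}m,\qquad|S-S_0|\le(e^{\mathcal E}-1)m.$$

*Proof.* The formula for $S_0$ follows by differentiation, and it gives $|S_0|\le m$. For $\sigma$ between $s$ and $y$ we have $m(y,\sigma)m(\sigma,s)=m(y,s)/|P(\sigma)|$. Divide (13) by $m(y,s)$ and apply Gronwall's inequality. ∎

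**Lemma 7.** *If $\|R(\lambda)\|\le\rho$ and $\rho\operatorname{Re}\lambda\le C_0$, then*
$$|D'(\lambda)/D(\lambda)|\le C\rho^{1/2},\tag{14}$$
*where $C$ depends only on $C_0$ and $|I|$. Consequently,*
$$\Big|\frac{D(-\bar\lambda)}{D(\lambda)}\Big|\le\exp\big(C\mu^{-1/2}\operatorname{Re}\lambda\big)\qquad\text{for }\lambda\in\mathcal W\cup\Gamma,\ \operatorname{Re}\lambda\ge0.\tag{15}$$

*Proof.* The energy identity gives $\|(R(\lambda)f)'\|^2\le C\rho\|f\|^2$. By (4), $\|R(\lambda)f\|_\infty\le C\rho^{3/4}\|f\|$. Thus $v=G_\lambda(y,\cdot)$ satisfies $\|v\|\le C\rho^{3/4}$.

Since $v\in H_0^1(I)$ and $-v''+Qv=\delta_y$, we have
$$\|v'\|^2=\operatorname{Re}\lambda\,\|v\|^2+\operatorname{Re}v(y)\le C\rho^{1/2}+|v(y)|.$$
By (4), $|v(y)|^4\le C\rho^{3/2}(\rho^{1/2}+|v(y)|)$. Hence $|G_\lambda(y,y)|\le C\rho^{1/2}$, which proves (14).

Let $\lambda\in\mathcal W$ with $\operatorname{Re}\lambda\ge0$. Join $\lambda$ to $-\bar\lambda$ horizontally, replacing each chord of a removed disc by the shorter arc. This path lies in $\mathcal W$ and has length at most $\pi\operatorname{Re}\lambda$. Integrating (14) along it, with $\rho=C/\mu$, gives (15).

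For $\lambda$ on a ray of $\Gamma$, use the horizontal segment itself. By (5), we may take $\rho=(\mu^2+p)^{-1}$ and $C_0=1$ along it. ∎

**Lemma 8.** *Let $\gamma$ have centre $2i\mu^2E+\mu z_0$, and let $\varepsilon>0$. For large $\mu$, uniformly for $\lambda\in\gamma$ and $y,s\in\bar I$,*
$$|S|+|\partial_yS|+|\partial_sS|\le e^{\mu(\operatorname{dist}_E(y,s)+\varepsilon)},\tag{16}$$
$$|G_\lambda|+|\partial_yG_\lambda|\le e^{-\mu(\operatorname{dist}_E(y,s)-\varepsilon)}\qquad(y\ne s).\tag{17}$$

*Proof.* For small $\delta>0$ take $P=\mu\sqrt{2i(b-E)+\delta}$. Since $(\operatorname{Re}P)^2=(|P|^2+\operatorname{Re}P^2)/2$, we have
$$|P|\ge\mu\sqrt\delta,\qquad\sqrt{|b-E|}\le\mu^{-1}\operatorname{Re}P\le\sqrt{|b-E|}+\sqrt\delta.$$
On $\gamma$ we have $Q-P^2=-\delta\mu^2+O(\mu)$. Hence $\mathcal E\le|I|\sqrt\delta\,\mu+C_\delta$. Lemma 6, with $\delta$ small, gives the required bound for $S$.

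A solution $w$ of the ODE satisfies $|w''|\le C\mu^2|w|$. Taylor's formula then gives $|w'(y)|\le C\mu\sup_{|y'-y|\le1/\mu}|w(y')|$. Together with the antisymmetry of $S$, this proves (16).

At $\lambda_*=2i\mu^2E-\delta\mu^2$ we have $Q=P^2$, so $\mathcal E\le C_\delta/\mu$. The second estimate of Lemma 6 gives
$$|D(\lambda_*)|\ge C_\delta^{-1}\mu^{-1}e^{\mu\operatorname{dist}_E(-\ell_-,\ell_+)}.$$
Join $\lambda\in\gamma$ to $2i\mu^2E$ by a path in $\mathcal W$ of length $O(\mu)$. Continue along $2i\mu^2E-p$ for $0<p\le\delta\mu^2$, where $\|R\|\le1/p$. By (14),
$$\big|\log|D(\lambda)|-\log|D(\lambda_*)|\big|\le C\mu^{1/2}+C\sqrt\delta\,\mu,$$
with $C$ independent of $\delta$. Thus $|D(\lambda)|\ge e^{\mu(\operatorname{dist}_E(-\ell_-,\ell_+)-\varepsilon)}$ for every $\varepsilon>0$ and large $\mu$. Insert this and (16) into (12), and decrease $\varepsilon$, to obtain (17). ∎

## 4. A Hardy space estimate for the observation

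For $f\in\operatorname{Dom}K^2$ put
$$g(t)=\mathcal Be^{-tK}f,\qquad\|g\|_T=\|g\|_{L^2(0,T;Y)},\qquad N(\lambda)=D(\lambda)\,\mathcal BR(\lambda)f.$$
By (12), $N$ is an entire $Y$-valued function.

**Proposition 9.** *Fix $T>0$. For large $\mu$, every $f\in\operatorname{Dom}K^2$ satisfies*
$$\|N(\lambda)\|_Y\le\frac{|D(-\bar\lambda)|}{\sqrt{\operatorname{Re}\lambda}}\,\|g\|_T,\qquad\operatorname{Re}\lambda>0.\tag{18}$$
*In particular, by (15),*
$$\|\mathcal BR(\lambda)f\|_Y\le\exp\big(C\mu^{-1/2}\operatorname{Re}\lambda\big)\|g\|_T\qquad\text{on }\Gamma\text{ and on each }\gamma.\tag{19}$$

*Proof.* **Infinite time.** Fix $\mu$ and $f$. The functions $g$ and $g'$ are continuous on $[0,\infty)$ and decay exponentially. Hence
$$\widehat g(\lambda):=\int_0^\infty e^{\lambda t}g(t)\,dt=\mathcal BR(\lambda)f\qquad(\operatorname{Re}\lambda\le0).$$
Integration by parts shows that $(1+|\tau|)\,\widehat g(i\tau)$ is bounded for $\tau\in\mathbb R$.

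Define
$$F(\lambda)=N(\lambda)\big/\,\overline{D(-\bar\lambda)}.$$
This function is holomorphic near the closed right half-plane, and $\|F(i\tau)\|_Y=\|\widehat g(i\tau)\|_Y$.

In the closed left half-plane, (5) gives $\|R(\lambda)\|\le C_\mu/(1+|\lambda|)$. Integrating (14) from $0$ to $\lambda$ yields $|D(\lambda)|^{-1}\le C_\mu\exp(C_\mu|\lambda|^{1/2})$ there. With (11) and (12), it follows that
$$\|F(\lambda)\|_Y\le C_\mu\exp(C_\mu|\lambda|^{1/2})\|f\|\qquad(\operatorname{Re}\lambda\ge0).$$
By the Phragmén–Lindelöf theorem, $(1+\lambda)F(\lambda)$ is bounded in this half-plane. So $F$ belongs to its Hardy space $H^2$.

By the Paley–Wiener and Plancherel theorems, $F(\lambda)=\int_0^\infty e^{-\lambda t}h(t)\,dt$ for some $h$ with the same $L^2(0,\infty;Y)$ norm as $g$. Therefore, for $\operatorname{Re}\lambda>0$ and $\sigma\ge0$,

$$\|F(\lambda)\|_Y^2\le\frac1{2\operatorname{Re}\lambda}\int_0^\infty\|g\|_Y^2\,dt,\qquad\int_{\mathbb R}\|F(\sigma+i\tau)\|_Y^2\,d\tau\le2\pi\int_0^\infty\|g\|_Y^2\,dt.\tag{20}$$

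The constants $C_\mu$ do not appear in (20).

**Finite time.** For large $\mu$, the half-plane $\operatorname{Re}\lambda\le2/T$ lies in $\mathcal W$. Thus $\widehat g=N/D$ extends holomorphically to it. By (15), $\|\widehat g\|_Y\le2\|F\|_Y$ on $0\le\operatorname{Re}\lambda\le2/T$, for $\mu$ large independently of $f$. Using (20) for $\sigma\ge0$ and Plancherel's theorem for $\sigma<0$, we get
$$\sup_{\sigma\le2/T}\int_{\mathbb R}\|\widehat g(\sigma+i\tau)\|_Y^2\,d\tau\le8\pi\int_0^\infty\|g\|_Y^2\,dt.$$
The Paley–Wiener theorem and uniqueness of the Laplace transform now give
$$\int_0^\infty e^{4t/T}\|g\|_Y^2\,dt\le4\int_0^\infty\|g\|_Y^2\,dt.$$
Since $4e^{-4}<1/2$, less than half of $\int_0^\infty\|g\|_Y^2\,dt$ comes from $t>T$. Thus $\int_0^\infty\|g\|_Y^2\,dt\le2\|g\|_T^2$. Insert this in the first inequality of (20). ∎

## 5. Proof of Theorem 2

### Reconstruction from the observation

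For $v=R(\lambda)f$ and $y,s\in\bar I$, variation of constants gives

$$v(y)=v'(s)S(y,s)-v(s)\,\partial_sS(y,s)-\int_s^yS(y,\sigma)f(\sigma)\,d\sigma.\tag{21}$$

Given $s_0\in O$ and $\eta>0$, define $\mathcal J_\lambda:Y\to L^2(I)$ as follows. For boundary observation, set
$$(\mathcal J_\lambda\xi)(y)=S(y,s_0)\,\xi_{s_0}.$$
For interior observation, fix $\beta\in C_c^\infty(O\cap(s_0-\eta,s_0+\eta))$ with $\int\beta=1$, and set
$$(\mathcal J_\lambda\xi)(y)=-\int_O\xi(s)\big[\beta'(s)S(y,s)+2\beta(s)\,\partial_sS(y,s)\big]\,ds.$$
In the first case, take $s=s_0$ in (21). In the second, multiply (21) by $\beta(s)$ and integrate by parts in $s$. In both cases,

$$R(\lambda)f=\mathcal J_\lambda\mathcal BR(\lambda)f+\mathcal V(\lambda),\tag{22}$$

where $\mathcal V$ is entire. By (11), $\|\mathcal V(\lambda)\|\le C\exp(C(\mu+|\lambda|^{1/2}))\|f\|$.

### The unbounded contour

Fix one choice of $\mathcal J_\lambda$. The integral of $e^{-T\lambda}\mathcal V(\lambda)$ over $\Gamma$ vanishes, as we see by closing the contour to the right.

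On $\Gamma$ write $\operatorname{Re}\lambda=A\mu+p$ with $p\ge0$. For $\mu\ge A$ we have $|\lambda|\le(M+1)\mu^2+2p$. By (11),
$$\|\mathcal J_\lambda\|\le Ce^{C_1(\mu+\sqrt p)},$$
where $C_1$ does not depend on $A$ or $r$. For large $\mu$, the factor in (19) is at most $e^{T\operatorname{Re}\lambda/2}$. Hence
$$\|\Pi_\Gamma(T)f\|\le C\mu^2e^{(C_1-AT/2)\mu}\|g\|_T.$$
Given any $B>0$, we can therefore choose $A$ so that, for large $\mu$,

$$\|\Pi_\Gamma(T)f\|\le e^{-B\mu}\|g\|_T.\tag{23}$$

### The circles

Let $\gamma$ have centre $2i\mu^2E+\mu z_0$, and put
$$Z'=\{c\in Z:\ b(c)=E,\ z_0\in\Sigma_c\}.$$
Let $\varepsilon>0$. For each $c\in Z'$ choose $s_c\in O$ with $\operatorname{dist}_E(c,s_c)\le d_c+\varepsilon$. Let $\mathcal J_\lambda^c$ be the reconstruction operator associated with $s_c$ and $\eta$, and put $U_c=(c-\eta,c+\eta)$. For small $\eta$ the intervals $U_c$ are disjoint, and (16) gives
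$$\|\mathbf 1_{U_c}\mathcal J_\lambda^c\|\le Ce^{\mu(d_c+3\varepsilon)},\qquad\lambda\in\gamma.$$

Put $U=\bigcup_{c\in Z'}U_c$ and $\widetilde R(\lambda)=(K+A\mu\mathbf 1_U-\lambda)^{-1}$. By Lemma 5, $\widetilde R$ is holomorphic and bounded by $C/\mu$ on the whole closed disc bounded by $\gamma$. The resolvent identity reads
$$R=\widetilde R+A\mu\sum_{c\in Z'}\widetilde R\,\mathbf 1_{U_c}R.$$
Substitute (22), with $\mathcal J_\lambda^c$, into the term indexed by $c$. All terms holomorphic in the disc integrate to zero. This leaves
$$\Pi_\gamma(T)f=\frac{A\mu}{2\pi i}\sum_{c\in Z'}\int_\gamma e^{-T\lambda}\,\widetilde R(\lambda)\,\mathbf 1_{U_c}\,\mathcal J_\lambda^c\,\mathcal BR(\lambda)f\,d\lambda.$$
On $\gamma$, the factor in (19) is $e^{O(\sqrt\mu)}$. Thus, for large $\mu$,

$$\|\Pi_\gamma(T)f\|\le\exp\Big(\mu\big(\max_{c\in Z'}d_c-T\operatorname{Re}z_0+Tr+4\varepsilon\big)\Big)\|g\|_T.\tag{24}$$

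We have $\operatorname{Re}z_0\ge a_c$ for every $c\in Z'$. Combine (9), (23) and (24), taking $B$ large and then $r$ and $\varepsilon$ small. We obtain
$$\limsup_{n\to\infty}\mu^{-1}\log C_n(T)\le\max_{c\in Z}(d_c-Ta_c).$$

### The lower bound

Fix $c\in Z$ and $\varepsilon>0$. Let $\gamma$ have centre $\lambda_0=2i\mu^2b(c)+\mu\zeta_c$. Choose $\chi\in C_c^\infty(I)$ equal to $1$ near $c$ and supported where $\operatorname{dist}_{b(c)}(y,c)\le\varepsilon$. Let $f_c$ be the $L^2$ normalization of
$$\chi(y)\,e^{-\mu\zeta_c(y-c)^2/2}.$$
Taylor's formula for $b$ gives $\|(K-\lambda_0)f_c\|=o(\mu)$. By (10), $f=\Pi_\gamma(0)f_c$ satisfies $\|f\|\to1$.

Since $f=\Pi_\gamma(-T)e^{-TK}f$, estimate (8) gives
$$\|e^{-TK}f\|\gtrsim e^{-\mu T(a_c+r)}.$$
On the other hand, $e^{-tK}f=\Pi_\gamma(t)f_c$. For $y\in O$ and $s\in\operatorname{supp}\chi$ we have $\operatorname{dist}_{b(c)}(y,s)\ge d_c-\varepsilon$. Hence (17) gives
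$$\|\mathcal Be^{-tK}f\|_Y\le C\mu\,e^{-\mu(d_c-2\varepsilon)},\qquad t\ge0.$$
It follows that $\liminf\mu^{-1}\log C_n(T)\ge d_c-Ta_c-Tr-2\varepsilon$. Let $r,\varepsilon\to0$ and maximize over $c$. Theorem 2 is proved. ∎

## 6. Proof of Theorem 1

Assume (H), and put
$$a=q'(0),\qquad\nu=(1+i)\mu,\qquad\Phi(y)=\int_0^yq,\qquad d=\inf_O\Phi=aT_O.$$
Then $K=-\partial_y^2+\nu^2q^2$, $Z=\{0\}$, $a_0=a$ and $d_0=d$. Theorem 2 settles all times $T\ne T_O$.

For $T=T_O$ we need estimates without an $\varepsilon$-loss in the exponent. The centres are $\nu a,3\nu a,\dots$. Let $\gamma_1$ be the circle about $\nu a$.

**Lemma 10.** *For large $\mu$, the circle $\gamma_1$ encloses exactly one eigenvalue $\lambda_1$. It is algebraically simple, and $\lambda_1=\nu a+O(1)$. A corresponding eigenfunction $\psi$ with $\|\psi\|=1$ satisfies $|\int_I\psi^2|\gtrsim1$ and*
$$|\psi(y)|\le C\mu^{1/4}e^{-\mu\Phi(y)},\qquad|\psi'(\pm\ell_\pm)|\le C\mu^{5/4}e^{-\mu\Phi(\pm\ell_\pm)}.\tag{25}$$
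*Moreover,*
$$|D(-\bar\lambda_1)|\le C\mu^{-1}e^{\mu(\Phi(-\ell_-)+\Phi(\ell_+))}.\tag{26}$$

*Proof.* **Simplicity.** Section 5 shows that $\Pi=\Pi_{\gamma_1}(0)$ is nonzero. Take any sequence of normalized eigenfunctions with eigenvalues inside $\gamma_1$. By Lemma 4, a subsequence converges after rescaling, in $L^2(\mathbb R)$, to a normalized eigenfunction of $H_0$. Its eigenvalue is within $r$ of $(1+i)a$, so it is a multiple of $e^{-(1+i)aX^2/2}$.

The square of this Gaussian has nonzero integral. Hence, for large $\mu$, any two normalized eigenfunctions $\psi,\tilde\psi$ with eigenvalues inside $\gamma_1$, equal or not, satisfy $|\int\psi\tilde\psi|\gtrsim1$.

The operator $K$ is symmetric for the bilinear form $\int v\tilde v$. Two different eigenvalues would give $\int\psi\tilde\psi=0$. A Jordan chain $(K-\lambda_1)v=\psi$ would give $\int\psi^2=0$. Eigenspaces are one-dimensional by the Dirichlet condition. So $\Pi$ has rank one, and by symmetry

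$$\Pi f=\frac{\int_If\psi}{\int_I\psi^2}\,\psi.\tag{27}$$

**The eigenvalue.** Define
$$\alpha(y)=\exp\Big(-\int_0^y\frac{q'-a}{2q}\Big),\qquad w=\alpha e^{-\nu\Phi}.$$
The functions $(q'-a)/y$ and $q/y$ are $C^1$, and the second is positive. Thus $\alpha$ is positive and $C^2$. Direct differentiation gives
$$w''=Q_0w,\qquad Q_0=\nu^2q^2-\nu a+\alpha''/\alpha.$$
Let $\chi\in C_c^\infty(I)$ equal $1$ near $0$, and put $f_0=\chi w/\|\chi w\|$. Then $\|(K-\nu a)f_0\|=O(1)$. By (10), $\|\Pi f_0\|\to1$. The identity $(\lambda_1-\nu a)\Pi f_0=\Pi(K-\nu a)f_0$ gives $\lambda_1=\nu a+O(1)$.

**The eigenfunction.** At $\lambda=\lambda_1$ we now have $Q-Q_0=O(1)$. The kernel associated with $Q_0$ is
$$S_0(y,s)=w(y)w(s)\int_s^yw^{-2}.$$
Write $\ell=\ell_+$. For $0\le\sigma\le s\le\ell$ we have $\Phi(s)-\Phi(\sigma)\gtrsim s(s-\sigma)$. Therefore
$$|S_0(y,s)|\le C\min\Big(s,\frac1{\mu s}\Big)e^{\mu(\Phi(s)-\Phi(y))},\qquad0\le y\le s\le\ell.$$
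The minimum is at most $\mu^{-1/2}$. Apply (13) with $s=\ell$ and use Gronwall's inequality. For $0\le y\le\ell$ we get

$$|S(y,\ell)|\le C\mu^{-1}e^{\mu(\Phi(\ell)-\Phi(y))},\qquad|S(0,\ell)-S_0(0,\ell)|\le C\mu^{-3/2}e^{\mu\Phi(\ell)}.\tag{28}$$

Integration by parts on $[\ell/2,\ell]$ gives
$$\int_0^\ell w^{-2}=\frac{e^{2\nu\Phi(\ell)}}{2\nu q(\ell)\alpha(\ell)^2}\big(1+O(\mu^{-1})\big).$$
Thus $|S_0(0,\ell)|\gtrsim\mu^{-1}e^{\mu\Phi(\ell)}$. By (28), the same lower bound holds for $|S(0,\ell)|$.

Now $\psi=\psi'(\ell)S(\cdot,\ell)$, and $|\psi(0)|\le C\mu^{1/4}$ by Lemma 4. This gives the bound for $\psi'(\ell)$ in (25). Then (28) gives the bound for $\psi$ on $[0,\ell]$. The left side follows by reflection, which replaces $q(y)$ by $-q(-y)$.

**The determinant.** At $\lambda=-\bar\lambda_1$ apply Lemma 6 with
$$P^2=2i\mu^2q^2+(1-i)\mu a,\qquad\operatorname{Re}P>0.$$
Then $Q-P^2=O(1)$ and $|P|^2\asymp\mu(1+\mu y^2)$. Also $(P^2)'=O(\mu^2|y|)$ and $(P^2)''=O(\mu^2)$. It follows that
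$$|P^{1/2}(P^{-1/2})''|\le\frac{C\mu}{1+\mu y^2},\qquad\mathcal E\le C\mu^{-1/2}+C\int_I\frac{\mu^{1/2}\,dy}{(1+\mu y^2)^{3/2}}\le C.$$
Where $\mu q^2\le a$, we have $\operatorname{Re}P\le C\mu^{1/2}$, and this set has length $O(\mu^{-1/2})$. Where $\mu q^2\ge a$,
$$(\operatorname{Re}P)^2=\tfrac12\Big(\sqrt{(2\mu^2q^2-\mu a)^2+\mu^2a^2}+\mu a\Big)\le\mu^2q^2+\frac{a^2}{4q^2},$$
so $\operatorname{Re}P\le\mu|q|+a^2/(8\mu|q|^3)$. Hence $\int_I\operatorname{Re}P\le\mu\int_I|q|+C$. Since $|P|\asymp\mu$ at both endpoints, Lemma 6 gives (26). ∎

**Proof of (a).** It remains to prove (3). By reflection, and because observing both endpoints includes observing either one, we may assume $O=\{\ell_+\}$. Then $d=\Phi(\ell_+)$. Formula (12) gives
$$N(\lambda)=-\int_IS_\lambda(s,-\ell_-)f(s)\,ds.$$
Since $\psi=\psi'(-\ell_-)S_{\lambda_1}(\cdot,-\ell_-)$, estimates (18), (25) and (26) yield
$$\Big|\int_If\psi\Big|=|\psi'(-\ell_-)|\,|N(\lambda_1)|\le C\mu^{5/4}\mu^{-1}\mu^{-1/2}e^{\mu d}\|g\|_T.$$
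The exponential factors involving the unobserved endpoint have cancelled. By (27) and $\operatorname{Re}\lambda_1=\mu a+O(1)$,
$$\|\Pi_{\gamma_1}(T)f\|\le C\mu^{-1/4}e^{\mu(d-aT)}\|g\|_T.$$

Every other circle has $\operatorname{Re}z_0\ge3a$. Take $B\ge2aT$ in (23), and take $r$ and $\varepsilon$ small in (24). The remaining terms of (9) then contribute at most $Ce^{\mu(d-2aT)}\|g\|_T$.

This proves (3) for large $n$. It holds for all $n\ge1$ because each $C_n(T)$ is finite. In particular $C_n(T_O)$ is bounded, so (1) is observable at $T=T_O$. ∎

**Proof of (b).** It remains to consider $T=T_O>0$. Then $d>0$, and $O\subset\{\Phi\ge d\}$. On this set $|\Phi'|=|q|$ is bounded below. By (25),
$$\int_0^T\|e^{-t\lambda_1}\psi\|_{L^2(O)}^2\,dt\le C\mu^{-1}\mu^{1/2}\int_{\{\Phi\ge d\}}e^{-2\mu\Phi}\le C\mu^{-3/2}e^{-2\mu d}.$$
But $\|e^{-TK}\psi\|\gtrsim e^{-\mu aT}=e^{-\mu d}$. Hence $C_n(T_O)\gtrsim\mu^{3/4}\to\infty$, and observability fails. ∎

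## 7. Proof of Corollary 3

The negative statement is Koenig's theorem recalled in Section 1, applied at a point $x_0$ where the maximum defining $\rho$ is attained. For the positive statement we use the gluing argument of Duprez and Koenig [DK].

Let $T>\rho^2/2$. Since $\rho<1$, we can choose $\rho'\in(\rho,1)$ with $T>\rho'^2/2$. We have $\max(h_1,-\rho')<\min(h_2,\rho')$ on $\mathbb T$. So there are a smooth function $h$ on $\mathbb T$ and $\delta>0$ such that
$$\{|y-h(x)|\le\delta\}\subset\omega\cap\{|y|<\rho'\}.$$
Choose a smooth $\theta(x,y)$ equal to $0$ for $y\le h(x)-\delta$ and to $1$ for $y\ge h(x)+\delta$.

The adjoint equation is obtained from (1) by $x\mapsto-x$. By Theorem 1(b) and duality, any initial datum can be driven to zero in time $T$ by an $L^2$ source $k_+$ supported in $y\ge\rho'$. It can also be driven to zero by an $L^2$ source $k_-$ supported in $y\le-\rho'$. Let $u_\pm$ be the two trajectories. The energy estimate gives $u_\pm\in L^2((0,T)\times\mathbb T;H_0^1(I))$.

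The function $u=\theta u_-+(1-\theta)u_+$ has the same initial datum, satisfies the Dirichlet condition, and vanishes at time $T$. Since $\theta k_-=(1-\theta)k_+=0$,
$$(\partial_t+y^2\partial_x-\partial_y^2)u=(y^2\theta_x-\theta_{yy})(u_--u_+)-2\theta_y\,\partial_y(u_--u_+).$$
The right side is in $L^2$ and is supported in $\omega$. It is the required control. ∎
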